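\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\U}{{\rm U}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\QED}{\hfill{\bf QED}\medskip}

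\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Fibered almost complex structures and the symplectomorphism groups
of rational ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The symplectomorphism group $G_\la$ of a rational ruled surface $M$ depends
on a real parameter $\la$ that compares the area of the base with that of the
fiber. Its rational cohomology was found by Abreu and McDuff. We give a short
proof of their theorem, for both ruled surfaces, and also recover the rational
cohomology ring of $BG_\la$. We work in the affine space of almost complex
structures that make one fixed projection $M\to S^2$ holomorphic. Its strata
are homotopy equivalent to spaces of smooth sections, and a count of degrees
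shows that the structures tamed in the given cohomology class form a rational
homology sphere. This sphere measures the difference between $G_\la$ and the
group of fiberwise diffeomorphisms. The proof needs no gluing, no deformation
theory and no prior knowledge of any $4$-dimensional symplectomorphism group.
\end{abstract}

\section{Introduction}\label{sec:intro}

There are two oriented $S^2$-bundles $\pi:M^i\to S^2$, namely
$M^0=S^2\times S^2$ and $M^1=\CP^2\#\,\overline{\CP}{}^2$. Write $F$ for the
class of a fiber and $E_i$ for the class of a section of self-intersection
$-i$. The standard symplectic forms $\om^i_\la$ are positive on the fibers and
have periods
$$
\om^i_\la(F)=1,\qquad \om^i_\la(E_i)=1+\la .
$$
Here $\om^0_\la$, $\la\ge0$, is a product form, and $\om^1_\la$, $\la>-1$, is
the usual $\U(2)$-invariant form on the blow-up. Let $G^i_\la$ be the full
group of symplectomorphisms of $(M^i,\om^i_\la)$. We leave aside the case
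$i=\la=0$, and define integers $\ell\ge 0$ and $n\ge1$ by
$$
\ell-1<\la\le\ell,\qquad n=2\ell+i .
$$

The study of these groups began with Gromov~\cite{G}, who settled the cases
with $\ell=0$ and saw that new topology appears when $\la$ becomes positive.
Abreu~\cite{Ab} found the rational cohomology of $G^0_\la$ for $\ell=1$. The
general answer is the main result of Abreu and McDuff
\cite[Theorems 1.1 and 1.4]{AM}, and our purpose is to give a simpler proof of
it. As usual, $\Lambda$ denotes an exterior algebra and $S$ a polynomial
algebra over $\Q$.

\begin{thm}\label{thm:main}
The groups $G^0_\la$, $\la>0$, and $G^1_\la$, $\la>-1$, are path-connected,
with
$$
\pi_1(G^0_\la)=\Z\oplus\Z/2\Z\oplus\Z/2\Z,\qquad \pi_1(G^1_\la)=\Z .
$$
For $\la>0$ and $i=0,1$,
$$
H^*(G^i_\la;\Q)=\Lambda(a,x,y)\otimes S(w_\ell),
$$
where $a,x,y,w_\ell$ have degrees $1,3,3$ and $4\ell+2i$.
\end{thm}

The same argument determines the cohomology of the classifying space. The
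relation given in \cite[Theorems 1.2 and 1.5]{AM} is not correct in general
(see Remark~\ref{rmk:rel}), so we prove the corrected statement, which is due
to Abreu, Granja and Kitchloo~\cite{AGK}. Put
$$
R_0=A,\qquad R_k=A^2+k^4X-k^2Y\quad(k>0).
$$

\begin{thm}\label{thm:bg}
With $\deg A=2$ and $\deg X=\deg Y=4$,
$$
H^*(BG^i_\la;\Q)=S(A,X,Y)/(R_i\,R_{i+2}\cdots R_{n}).
$$
\end{thm}

Both theorems come from one fibration. Let $\Dd$ be the group of
diffeomorphisms of $M^i$ that permute the fibers of $\pi$ and preserve the
orientations of base and fiber.

\begin{thm}\label{thm:sphere}
There is a homotopy fibration
$$
U_n\longrightarrow BG^i_\la\longrightarrow B\Dd
$$
whose fiber is $2n$-connected and has the rational cohomology of $S^{2n+1}$.
\end{thm}

Thus $a,x,y$ come from $\Dd$, the generator $w_\ell$ comes from the sphere,
and the relation in Theorem~\ref{thm:bg} is the Euler class.

It is easy to say why $U_n$ is a rational sphere. Consider the almost complex
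structures for which $\pi$ is holomorphic and which are standard on the
fibers. They form an affine space $\Aa$, divided into strata $\Aa_k$ according
to the least self-intersection $-k$ of a holomorphic section. Those tamed by
some form in the class $[\om^i_\la]$ make up the union $U_n$ of the strata with
$k\le n$. Now it is an {\em affine} condition on $J\in\Aa$ that a given section
be holomorphic. Hence $\Aa_k$ is homotopy equivalent to a space of smooth
sections, and for $k>0$ its top rational cohomology group is $H^3=\Q$. Since
$\Aa_k$ has codimension $2k-2$, the top cohomology of $U_n$ is a copy of $\Q$
in degree $2n+1$. On the other hand, the complement of $U_n$ in $\Aa$ has
codimension $2n+2$, so that $U_n$ has no reduced cohomology in lower degrees.

\medskip

The earlier proofs known to us stratify the space of all
$\om^i_\la$-compatible structures. Each stratum is then identified, up to
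homotopy, with a quotient of the unknown group $G^i_\la$ by a compact subgroup.
This step requires an isotopy theorem for symplectic spheres and the
contractibility of a group of symplectomorphisms of their complement. One must
next find out how the strata fit together. In~\cite{AM} this is done with the
gluing analysis of~\cite{M2} and an interlocking family of Mayer--Vietoris
sequences. In~\cite{AGK} it is done with the deformation theory of integrable
structures, and leads to a homotopy pushout decomposition of $BG^i_\la$, which
also gives integral information that we do not seek. None of these steps occurs
below, and we use no result of these papers. We need only the basic theory of
$J$-holomorphic spheres, the theorems of Moser and Smale, and standard
algebraic topology.

The closest precursor of our approach is McDuff's paper~\cite{M3}. From it we
take the comparison of a space of symplectic forms with the space of structures
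that they tame, the use of a section of positive self-intersection to move the
class of a taming form, and the passage to $\Dd$ through foliations by spheres,
which goes back to~\cite{AM}. That paper proves the connectivity statement in
Theorem~\ref{thm:sphere} and recovers part of Theorem~\ref{thm:main}. As is
remarked there, to go further one needs the homology of the strata. The point
of the present paper is that, once the fibration is fixed, this homology can be
read off directly, and that only its top degree matters.

Several other ingredients are borrowed. Fibered almost complex structures were
used by Siebert and Tian~\cite{ST} for the symplectic isotopy problem, and
$\Aa$ is a nonlinear analog of the stratified space of $\dbar$-operators of
Atiyah and Bott~\cite{AB}. The comparison of a stratum with a space of curves,
and the description of its normal bundle, follow Abreu~\cite{Ab}. We build
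taming forms by averaging over curves, an idea of Gromov~\cite{G} developed by
Taubes~\cite{T}. Proposition~\ref{prop:tame} is an easy special case of the
work of Li and Zhang~\cite{LZ}, and we prove it from scratch. The relation in
Theorem~\ref{thm:bg} is identified, as in~\cite{AM,AGK}, by restricting to
isometry groups of Hirzebruch surfaces. Finally, Anjos, Lalonde and Pinsonnault
\cite[\S3]{ALP} observed that the fiber in Theorem~\ref{thm:sphere} is
rationally a sphere. They deduce this from the known cohomology of $BG^i_\la$,
whereas here it is proved first.

\tableofcontents

\section{The space $\Aa$ and its strata}\label{sec:strata}

In this section we describe the strata of $\Aa$ and decide which of them are
tamed in a given cohomology class. From now on we write $M,\om,G$ for
$M^i,\om^i_\la,G^i_\la$. Spaces of maps and tensors carry the $C^\infty$
topology, and cohomology has rational coefficients unless others are shown.
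The indices $k,k',m$ are always congruent to $i$ modulo $2$. If $E_k$ is the
class of a section of self-intersection $-k$, then
\begin{equation}\label{eq:classes}
E_{k-2}=E_k+F,\qquad E_k\cdot E_{k'}=-\frac{k+k'}{2},\qquad
\om(E_k)>0\iff k\le n .
\end{equation}
General facts about $J$-holomorphic spheres, such as Gromov compactness and
positivity of intersections, are taken from~\cite{MS}.

\subsection{Structure of $J$-holomorphic sections}

Regard $M$ as the unit sphere bundle of an oriented Euclidean $3$-plane bundle
$W\to S^2$. The fibers are then round spheres, and $V=\ker d\pi$ is a Hermitian
line bundle. Let $j$ be the usual complex structure on the base and $\sigma$
its round area form of total area $1$.

\begin{defn}\rm
$\Aa$ is the space of almost complex structures $J$ on $M$ that restrict to the
given structure on $V$ and satisfy $d\pi\circ J=j\circ d\pi$. For $k\ge0$, the
set $\Aa_k$ consists of those $J\in\Aa$ that have a holomorphic section in
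class $E_k$, and
$$
U_k=\Aa_i\cup\Aa_{i+2}\cup\dots\cup\Aa_k .
$$
\end{defn}

The elements of $\Aa$ are obtained from any one of them by adding terms
$\nu\circ d\pi$, where $\nu$ ranges over the vector space $\Nn$ of antilinear
bundle maps $\pi^*TS^2\to V$. So $\Aa$ is an affine space, and we write
$J+\nu$ for $J+\nu\circ d\pi$. For a section $s$ put
$$
\dbar_Js=J\circ ds-ds\circ j\ \in\ \Om^{0,1}(s^*V).
$$
Up to a harmless factor $2J$ this is the usual nonlinear Cauchy--Riemann
operator, and
\begin{equation}\label{eq:affine}
\dbar_{J+\nu}s=\dbar_Js+\nu|_s .
\end{equation}
Any $\alpha\in\Om^{0,1}(s^*V)$ has an extension $\ext_s(\alpha)\in\Nn$: in each
fiber, use parallel transport along shortest arcs from $s(z)$, and multiply by
a fixed cutoff function of the distance. This extension is linear in $\alpha$,
continuous in $(s,\alpha)$, and natural for isometries of the fibers.

For each $k\ge0$ fix an isomorphism $W\cong\Oo(k)\oplus\R$. It identifies $M$
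with the Hirzebruch surface ${\mathbb P}(\Oo(k)\oplus\Oo)$, whose section at
infinity lies in class $E_k$. We call the resulting complex structure
$J_k\in\Aa_k$.

Every $J\in\Aa$ is tamed by
\begin{equation}\label{eq:thurston}
\Om=\om+N\pi^*\sigma
\end{equation}
for large $N$, uniformly on compact subsets of $\Aa$. Indeed, if $v=v'+v''$
with $v''\in V$ and $v'$ $\om$-orthogonal to $V$, then
$\Om(v,Jv)\ge (cN-C)|v'|^2-C|v'||v''|+c|v''|^2$ for some $c,C>0$. Thus Gromov
compactness is available. Since $\pi$ is holomorphic, a stable curve of genus
zero in class $E_k$ has one component of degree $1$ over the base, while all
the others lie in fibers. It therefore consists of a holomorphic section in
some class $E_{k+2b}$ together with $b\ge0$ fibers, counted with multiplicity.

The linearization $D$ of $\dbar_J$ at a holomorphic section $s$ is a real
linear Cauchy--Riemann operator on $s^*V$, a line bundle of degree $s\cdot s$.
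The next lemma is the usual automatic transversality~\cite{G,HLS}.

\begin{lemma}\label{le:linear}
Let $D$ be a real linear Cauchy--Riemann operator on a line bundle of degree
$d$ over $S^2$. If $d<0$, then $D$ is injective with cokernel of real dimension
$-2d-2$. If $d\ge0$, then $D$ is onto, and evaluation at any $d+1$ distinct
points maps $\ker D$ isomorphically to the sum of the fibers there.
\end{lemma}

\proof{} The index is $2d+2$. By the similarity principle, a nonzero element of
$\ker D$ has isolated zeros, of positive multiplicities adding up to $d$. So
$\ker D=0$ if $d<0$. If $d\ge0$, the evaluation map embeds $\ker D$ in a space
of dimension $2d+2$, and both claims follow. \QED

Fix a point $p\in M$. Let $\Ga_k$ be the space of smooth sections in class
$E_k$, which in the case $k=0$ are also required to pass through $p$.

\begin{prop}\label{prop:sections}
\begin{itemize}
\item[{\rm (i)}] $\Aa$ is the disjoint union of the sets $\Aa_k$, $k\ge0$.
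\item[{\rm (ii)}] Each $J\in\Aa_k$ has exactly one holomorphic section
$s_J\in\Ga_k$, and $J\mapsto s_J$ is continuous on $\Aa_k$.
\item[{\rm (iii)}] Each $J\in\Aa_k$ has a holomorphic section in class
$E_{-k}$.
\end{itemize}
\end{prop}

\proof{} We start with an observation. Let $s$ be a $J$-holomorphic section in
class $E_k$, $k\ge0$, and choose $k+1$ points that lie in distinct fibers and
not on $s$. Then

\smallskip\noindent
$(*)$\quad every stable curve in class $E_{-k}$ through these points is a
section disjoint from $s$.

\smallskip\noindent
For such a curve consists of $b$ fibers and a section $s'$ in class
$E_{2b-k}$. If $s'=s$, then $b=k$ and the curve misses one of the points.
Hence $s'\ne s$, and positivity of intersections gives $0\le s'\cdot s=-b$.

Next we claim that for all $J\in\Aa$ and $m\ge-1$, any $m+1$ points lie on a
stable curve in class $E_{-m}$. Choose a form (\ref{eq:thurston}) that tames
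both $J$ and $J_{|m|}$. By the invariance of the genus zero Gromov--Witten
invariants \cite[Chapter 7]{MS}, it is enough to find $m+1$ points through
which there passes exactly one $J_{|m|}$-holomorphic stable curve in this
class, and to check that it is a smooth sphere cut out transversally. When
$m=-1$, positivity of intersections leaves only the exceptional section. When
$m\ge0$, choose the points as in $(*)$. The curves in question are then
holomorphic sections of $\Oo(m)$, that is, polynomials of degree at most $m$,
and exactly one of these takes the $m+1$ given values. In both cases
transversality holds by Lemma~\ref{le:linear}.

The claim with $m=-i$ shows that the $\Aa_k$ cover $\Aa$. They are disjoint
since $E_k\cdot E_{k'}<0$ for distinct $k,k'\ge0$. This proves (i), and (iii)
follows from $(*)$ and the claim with $m=k$.

If $J\in\Aa_0$, then by (i) a stable curve in class $E_0$ has no fiber
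components, so the claim gives a holomorphic section through $p$. Uniqueness in
(ii) follows from positivity of intersections, as $E_k\cdot E_k=-k$. Finally,
suppose that $J^{(r)}\to J$ in $\Aa_k$. By (i), a Gromov limit of the sections
$s_{J^{(r)}}$ has no fiber components. Hence they converge in $C^\infty$, and
the limit is $s_J$ by uniqueness. \QED

\subsection{Taming forms}

\begin{prop}\label{prop:tame}
Let $\kappa\in H^2(M;\R)$ satisfy $\kappa(F)=1$. A structure $J\in\Aa_k$ is
tamed by a closed form in the class $\kappa$ if and only if $\kappa(E_k)>0$.
\end{prop}

\proof{} The condition is necessary because $s_J$ is holomorphic. For the
converse we construct a closed $2$-form $\eta$, Poincar\'e dual to $E_{-k}$,
that is nonnegative on all $J$-complex lines.

Take a holomorphic section in class $E_{-k}$. By Lemma~\ref{le:linear} and the
implicit function theorem, the nearby holomorphic sections form a smooth family
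$s_t$, parametrized by an open ball $B\subset\R^{2k+2}$, and if $B$ is small
the map
$$
B\times S^2\to M:\quad (t,z)\mapsto s_t(z)
$$
is a submersion. Choose on $B$ a nonnegative, compactly supported form $\mu$ of
top degree and integral $1$. Integrating $\mu$ along the fibers of this
submersion, we get a smooth closed $2$-form $\eta$ such that
$$
\int_M\eta\wedge\beta=\int_B\Bigl(\int_{S^2}s_t^*\beta\Bigr)\,\mu
\qquad\mbox{for all $2$-forms }\beta .
$$
So $\eta$ is dual to $E_{-k}$. If $\theta$ is any form of type $(1,0)$ and
$\beta=\sqrt{-1}\,\theta\wedge\overline\theta$, the right hand side is
nonnegative. Multiplying $\theta$ by bump functions, we see that
$\eta\wedge\beta\ge0$ at every point. This says that $\eta$ is nonnegative on
the complex line $\ker\theta$, which is arbitrary.

The form $\pi^*\sigma$ is also nonnegative on complex lines. Let $\Om$ be a
taming form as in (\ref{eq:thurston}). For small $\eps>0$ all coefficients in
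$$
\eps\,\Om+(1-\eps)\,\eta+\bigl(\kappa(E_k)-\eps\,\Om(E_k)\bigr)\,\pi^*\sigma
$$
are positive, so this form tames $J$. Since $\eta(F)=1$ and $\eta(E_k)=0$, it
agrees with $\kappa$ on $F$ and on $E_k$. \QED

\begin{cor}\label{cor:tame}
Each $U_k$ is open in $\Aa$, and $U_n$ is the set of $J\in\Aa$ that are tamed
by some closed form in the class $[\om]$.
\end{cor}

\proof{} The second statement follows from (\ref{eq:classes}). Similarly $U_k$
is the set of structures tamed in the class $\kappa$ with
$\kappa(F)=\kappa(E_k)=1$, and taming is an open condition. \QED

\subsection{The strata as spaces of sections}

\begin{prop}\label{prop:strata}
The map $\Aa_k\to\Ga_k$, $J\mapsto s_J$, is a homotopy equivalence. The space
$\Aa_k$ is connected, and its highest nonzero rational cohomology group is
$H^1(\Aa_0)=\Q$ if $k=0$ and $H^3(\Aa_k)=\Q$ if $k>0$.
\end{prop}

\proof{} By (\ref{eq:affine}) the fibers of this map are affine spaces, and
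$$
s\mapsto J_i-\ext_s(\dbar_{J_i}s)
$$
is a continuous right inverse. The linear homotopy in the fibers proves the
first statement.

The bundle $M$ can be built from $D^2\times S^2$ with clutching rotations that
fix $p$. So, up to homotopy, the sections through $p$ form the double loop
space $\Om^2S^2$. Its components correspond to the classes $E_k$, and by the
Hopf fibration each is homotopy equivalent to $\Om^2S^3$. This is a connected
$H$-space with $\pi_1=\Z$ and finite higher homotopy groups, so it has the
rational cohomology of a circle. That settles the case $k=0$. For $k>0$,
evaluation at $\pi(p)$ gives a fibration
$$
\Om^2S^3\longrightarrow\Ga_k\longrightarrow S^2 .
$$
In its Serre spectral sequence the term of highest total degree is
$H^2(S^2)\otimes H^1(\Om^2S^3)=\Q$, and no differential can touch it. \QED

\begin{prop}\label{prop:normal}
For $k\ge2$, $\Aa_k$ is a closed, co-oriented submanifold of $U_k$ of
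codimension $2k-2$.
\end{prop}

\proof{} It is closed because its complement $U_{k-2}$ is open. Fix
$J\in\Aa_k$, and let $D$ be the linearized operator at $s=s_J$. By
Lemma~\ref{le:linear} it is injective, and its image has a complement
$Q\subset\Om^{0,1}(s^*V)$ of dimension $2k-2$. Then
\begin{equation}\label{eq:slice}
\Nn=\Nn'\oplus\Nn'',\qquad
\Nn'=\{\nu:\nu|_s\in{\rm im}\,D\},\qquad \Nn''=\ext_s(Q).
\end{equation}
Consider the equation $\dbar_{J+\nu'+\nu''}\,\tilde s=0$, where the unknowns are
a section $\tilde s$ of class $W^{1,4}$ and an element $\nu''\in\Nn''$, and
where $\nu'\in\Nn'$ is a parameter, measured in the $C^2$ norm. By
(\ref{eq:affine}), the linearization in the unknowns at $(s,0)$, $\nu'=0$, is
the isomorphism $(\xi,\nu'')\mapsto D\xi+\nu''|_s$. Hence for each small $\nu'$
there is a unique solution near $(s,0)$, say with $\nu''=f(\nu')$, and its
section is smooth by elliptic regularity. Since $s_J$ is continuous on $\Aa_k$,
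every point of $\Aa_k$ near $J$ arises in this way. So $\Aa_k$ is locally the
graph of $f$. Moreover $df(0)=0$, so that its normal space is
$\Nn/\Nn'={\rm coker}\,D$.

It remains to orient these cokernels. The linear path from $D$ to its complex
linear part consists of Cauchy--Riemann operators, and these are all injective
by Lemma~\ref{le:linear}. Therefore the normal bundle is isomorphic to a bundle
of complex cokernels. \QED

\begin{cor}\label{cor:conn}
$U_k$ is $2k$-connected.
\end{cor}

\proof{} It is open in the affine space $\Aa$, and its complement is a
countable union of submanifolds of codimension at least $2k+2$. By general
position, a disc of dimension at most $2k+1$ in $\Aa$, with boundary in $U_k$,
can be pushed off this complement. \QED

\section{The relation between $G$ and $\Dd$}\label{sec:groups}

We now bring in the group $G$. Let $\Ss$ be the space of symplectic forms in
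the class $[\om]$ that are positive on the fibers of $\pi$, and let
$$
\Ee=\{\phi\in\Diff(M):\ \phi_*={\rm id}\mbox{ on }H_2(M;\Z),\ \
\phi^*\om\in\Ss\}.
$$
Thus the elements of $\Ee$ take the fibers to $\om$-symplectic spheres. Let
$\Rr\subset\Dd$ be the group of isometric, orientation preserving automorphisms
of $W$ that cover rotations of the base. It acts on $\Aa$ and $\Ss$ by pullback
and on $\Ee$ by right multiplication, and it preserves each $\Aa_k$.

\subsection{A principal $G$-bundle}

\begin{prop}\label{prop:forms}
Let $\Xx$ be the space of pairs $(\tau,J)$, where $\tau$ is a closed form in
the class $[\om]$ that tames $J\in\Aa$. The $\Rr$-equivariant projections
$$
\Ss\longleftarrow\Xx\longrightarrow U_n
$$
are homotopy equivalences.
\end{prop}

\proof{} The second projection has image $U_n$ by Corollary~\ref{cor:tame}. A
closed form that tames some $J\in\Aa$ is symplectic and positive on the fibers.
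Conversely, let $\tau\in\Ss$. Since $[\om]^2>0$, the form $\tau$ is positive on
the $\tau$-orthogonal complement of $V$, oriented by the base. Lifting $j$ to
this complement gives an element of $\Aa$ tamed by $\tau$. So the first
projection has image $\Ss$.

The expression $\tau(v,Jv)$ is affine in each of $\tau$ and $J$. Hence $\Xx$ is
an open subset of a product of two affine spaces, and both projections have
convex fibers. By openness each has constant local sections, and a partition of
unity combines these into a global one. The linear homotopy in the fibers
finishes the proof. \QED

The next step rests on a basic theorem of Gromov~\cite{G} and
McDuff~\cite{M1}; see also~\cite{We}. Let $F$ be the class of an embedded
symplectic sphere of self-intersection $0$ in a closed connected symplectic
$4$-manifold. Suppose that there is no compatible $J$ for which $F$ is a sum of
two or more classes of nonconstant $J$-spheres. Then for every compatible $J$
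the $J$-spheres in class $F$ are the fibers of a smooth fibration $\Ff(J)$, and
$\Ff(J)$ varies smoothly in smooth families of $J$.

Let us verify the hypothesis for $(M,\om)$. If $C=qE_i+rF$ is the class of a
simple $J$-sphere, the adjunction inequality reads
$$
0\le C\cdot C-c_1(C)+2=(q-1)(2r-2-iq).
$$
If $q<0$, this gives $r\le1$ when $i=0$ and $r\le0$ when $i=1$. In either case
$\om(C)=q(1+\la)+r\le0$, which is impossible. So $q\ge0$. In a decomposition of
$F$ into classes of simple spheres, every term must then have $q=0$ and
$r\ge1$, and there is only one term.

\begin{prop}\label{prop:fiberwise}
The inclusions $\Rr\subset\Dd\subset\Ee$ are weak homotopy equivalences.
\end{prop}

\proof{} The groups $\Rr$ and $\Dd$ fiber over $\SO(3)$ and $\Diff^+(S^2)$
respectively. The kernels are spaces of sections of bundles over $S^2$, again
with fibers $\SO(3)$ and $\Diff^+(S^2)$. So the first inclusion is a weak
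equivalence by Smale's theorem~\cite{Sm} that $\SO(3)\simeq\Diff^+(S^2)$.

For the second, fix a Riemannian metric on $M$. For $\phi\in\Ee$, let $J(\phi)$
be the $\om$-compatible structure that rotates each of the planes $\phi_*V$ and
$(\phi_*V)^{\om}$ through a positive right angle. Then $\Ff(J(\phi))$ is the
image under $\phi$ of the standard fibration, and $J(\phi)=J({\rm id})$ for
$\phi\in\Dd$.

Consider a family $\phi_z\in\Ee$, $z\in D^d$, that lies in $\Dd$ for
$z\in\partial D^d$; we may assume it smooth. Contracting the space of
compatible structures to $J({\rm id})$, we get a smooth homotopy $J_{z,t}$ from
$J(\phi_z)$ to $J({\rm id})$ that is constant for $z\in\partial D^d$. The
fibrations $\Ff(J_{z,t})$ form a smooth family. Lift the vector field
$\partial/\partial t$ first to the bundle of their base spaces and then to
$M\times D^d\times[0,1]$. Its flow gives isotopies $\psi_{z,t}$ of $M$,
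starting at the identity, that take $\Ff(J_{z,0})$ to $\Ff(J_{z,t})$. The
homotopy $\psi_{z,t}\circ\phi_z$ lies in $\Ee$, and it lies in $\Dd$ whenever
$t=1$ or $z\in\partial D^d$. Hence all relative homotopy groups of $(\Ee,\Dd)$
vanish. \QED

\begin{prop}\label{prop:bundle}
The map $\Ee\to\Ss$, $\phi\mapsto\phi^*\om$, is a principal $G$-bundle.
\end{prop}

\proof{} The primitive classes of square zero are $\pm F$ and $\pm F'$, where
$F'=E_0$ if $i=0$ and $F'=2E_1+F$ if $i=1$. Since $\om(F')>\om(F)>0$, every
symplectomorphism fixes $F$ and $F'$, and so acts trivially on homology. Thus
$G$ acts on $\Ee$ by left multiplication, and its orbits are the nonempty
fibers of our map. On a convex neighborhood of any $\tau_0\in\Ss$, Moser's
argument gives diffeomorphisms $\psi_\tau$, isotopic to the identity and
continuous in $\tau$, with $\psi_\tau^*\tau_0=\tau$. So the image of the map is
open and closed, and there are local sections over it. Finally, $\Ss\simeq U_n$
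is connected by Corollary~\ref{cor:conn}. \QED

Write $Z_{h\Rr}=Z\times_\Rr E\Rr$ for the Borel construction of an $\Rr$-space
$Z$.

\begin{cor}\label{cor:borel}
$BG$ is weakly equivalent to $(U_n)_{h\Rr}$, which fibers over
$B\Rr\simeq B\Dd$ with fiber $U_n$. In particular there is an exact sequence
\begin{equation}\label{eq:les}
\cdots\to\pi_{d+1}(U_n)\to\pi_d(G)\to\pi_d(\Dd)\to\pi_d(U_n)\to\cdots .
\end{equation}
\end{cor}

\proof{} The actions of $G$ and $\Rr$ on $\Ee$ commute, so
$\Ee_{h\Rr}\to\Ss_{h\Rr}$ is a principal $G$-bundle. By
Proposition~\ref{prop:fiberwise} its total space is weakly equivalent to
$\Rr_{h\Rr}=E\Rr$, and so is weakly contractible. Hence
$BG\simeq\Ss_{h\Rr}$, and Proposition~\ref{prop:forms} lets us replace $\Ss$ by
$U_n$. \QED

\subsection{The homotopy groups of $\Dd$}

\begin{lemma}\label{le:D}
The group $\Dd$ is connected, and $\pi_*(\Dd)\otimes\Q$ has a basis in degrees
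$1,3,3$. Its fundamental group is $\Z\oplus\Z/2\Z\oplus\Z/2\Z$ if $i=0$, and
$\Z$ if $i=1$.
\end{lemma}

\proof{} We may work with $\Rr$. Let $\Rr'$ be the subgroup that covers the
identity of the base. Restriction to one fiber gives the second of the two
fibrations
$$
\Rr'\to\Rr\to\SO(3),\qquad \Om^2\SO(3)\to\Rr'\to\SO(3).
$$
The space $\Om^2\SO(3)=\Om^2S^3$ is connected and has rational homotopy only in
degree $1$. All the rational homotopy in sight lies in odd degrees, so the
boundary maps vanish rationally. This proves the first sentence. When $i=0$
both fibrations are products, which gives $\pi_1$.

When $i=1$, let $\Rr$ act on the exceptional section of $J_1$. This defines a
map $\Rr\to\Ga_1$. It has local sections, because a section can be moved to any
nearby one by rotating each fiber along the shortest arc. Hence it is a
fibration, with fiber the group of unitary automorphisms of $\Oo(-1)$ that
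cover rotations. This group is an extension of $\SO(3)$ by
$\Map(S^2,S^1)\simeq S^1$, and so is weakly equivalent to its subgroup $\U(2)$.
But $\Ga_1\simeq\Aa_1=U_1$ is $2$-connected by Corollary~\ref{cor:conn}.
Therefore $\pi_1(\Rr)=\pi_1(\U(2))=\Z$. \QED

\section{Algebraic computations}\label{sec:algebra}

What remains of Theorems~\ref{thm:main} and~\ref{thm:sphere} is a count of
degrees. We use the Thom isomorphism, in the form given by Eells~\cite{E} for
infinite dimensional manifolds. If $Z'$ is a closed, co-oriented submanifold of
finite codimension $c$ in $Z$, then $H^d(Z,Z-Z')\cong H^{d-c}(Z')$, and the
class corresponding to $1\in H^0(Z')$ takes the value $1$ on a normal disc.

\subsection{Computation of $H^*(U_k)$}

\begin{prop}\label{prop:sphere}
For all $k\ge0$, $U_k$ has the rational cohomology of $S^{2k+1}$.
\end{prop}

\proof{} By Corollary~\ref{cor:conn} we need only show that
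$H^{2k+1}(U_k)=\Q$ and that the higher groups vanish. For $k=0,1$ we have
$U_k=\Aa_k$, and this is Proposition~\ref{prop:strata}. For $k\ge2$ consider
the exact sequence
\begin{equation}\label{eq:pair}
H^{d-1}(U_{k-2})\to H^{d}(U_k,U_{k-2})\to H^d(U_k)\to H^d(U_{k-2}).
\end{equation}
If $d\ge2k+1$, the outer terms vanish by induction. So
$$
H^d(U_k)\cong H^{d}(U_k,U_{k-2})\cong H^{d-2k+2}(\Aa_k)
$$
by Proposition~\ref{prop:normal} and the Thom isomorphism. By
Proposition~\ref{prop:strata} the last group is $\Q$ for $d=2k+1$ and zero for
$d>2k+1$. \QED

Together with Corollaries~\ref{cor:conn} and~\ref{cor:borel}, this proves
Theorem~\ref{thm:sphere}.

\subsection{Computation of $H^*(G)$}

\proof{ of Theorem~\ref{thm:main}} Since $n\ge1$, the space $U_n$ is
$2$-connected. By (\ref{eq:les}), $G$ has the same $\pi_0$ and $\pi_1$ as
$\Dd$, and these are given by Lemma~\ref{le:D}.

Now let $\la>0$, so that $n\ge2$. As $U_n$ is a simply connected rational
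homology sphere of odd dimension, Serre's theorem shows that
$\pi_*(U_n)\otimes\Q$ is a single copy of $\Q$, in degree $2n+1\ge5$. The
rational homotopy of $\Dd$ vanishes above degree $3$. So (\ref{eq:les}) shows
that $\pi_*(G)\otimes\Q$ has a basis in degrees
$$
1,\quad 3,\quad 3,\quad 2n=4\ell+2i .
$$
By the Cartan--Serre theorem (see~\cite{FHT}), the rational cohomology of the
connected group $G$ is the free graded commutative algebra on generators of
these degrees. \QED

\section{The Euler class and $H^*(BG)$}\label{sec:bg}

By Lemma~\ref{le:D}, the space $B\Rr$ is simply connected and $H^*(B\Rr)$ is a
polynomial algebra on generators of degrees $2,4,4$. The fibration of
Corollary~\ref{cor:borel} has a Gysin sequence, with an Euler class
$$
e\in H^{2n+2}(B\Rr).
$$
In this section we choose generators and then identify $e$ from its divisors.

Let $h\in H^2((S^2)_{h\Rr})$ be half the Euler class of the tangent bundle
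along the fibers of $(S^2)_{h\Rr}\to B\Rr$. By the Leray--Hirsch theorem, $1$
and $h$ form a basis of $H^*((S^2)_{h\Rr})$ over $H^*(B\Rr)$. The class $4h^2$
is the pullback of $p_1\in H^4(B\SO(3))$ under the map induced by
$\Rr\to\SO(3)$. So we may define $A,X,Y\in H^*(B\Rr)$ by
$$
h^2=X,\qquad p_1(W_{h\Rr})=Y+2Ah .
$$

The group $K=\SU(2)\times S^1$ acts on $\Oo(k)$, the first factor in the usual
way and the second by scalars. This gives a homomorphism $\rho_k:K\to\Rr$ whose
image fixes $J_k$.

\begin{lemma}\label{le:gen}
$H^*(B\Rr)=S(A,X,Y)$, and the kernel of $\rho_k^*:H^*(B\Rr)\to H^*(BK)$ is
generated by $R_k$.
\end{lemma}

\proof{} We have $H^*(BK)=S(u,X)$, where $u\in H^2(BS^1)$ is the Chern class of
the scalar action and we again write $X$ for $\rho_k^*X$. Equivariantly for
$K$, the bundle $W$ is $\Oo(k)\oplus\R$, and $c_1(\Oo(k))=u+kh$. Hence
$p_1(W)=(u+kh)^2$, that is,
$$
\rho_k^*A=ku,\qquad \rho_k^*Y=u^2+k^2X .
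$$
So a polynomial in $A,X,Y$ is killed by $\rho_k^*$ exactly when it is divisible
by $R_k$. The $R_k$ are irreducible and pairwise nonproportional, and a
relation among $A,X,Y$ would be divisible by infinitely many of them. Thus
$A,X,Y$ are algebraically independent. Comparing dimensions in each degree, we
see that they generate $H^*(B\Rr)$. \QED

\begin{lemma}\label{le:euler}
The class $e$ is nonzero.
\end{lemma}

\proof{} Put $k=n+2$, and let $S^1\subset K$ act through $\rho_k$. It fixes
$J_k$, fixes the section $s=s_{J_k}$ pointwise, and acts on $s^*V$ by scalars,
with weight $\pm1$. At $J_k$ the operator $D$ is complex linear, so we may
choose the complement $Q$ in (\ref{eq:slice}) to be complex. Then $J_k+\Nn''$
is an $S^1$-invariant normal slice to $\Aa_k$, isomorphic to $\C^{n+1}$ with
the scalar action. A small sphere $\Sigma$ about $J_k$ in this slice lies in
$U_n$.

Because $U_k$ is $2k$-connected, the first map in (\ref{eq:pair}) is an
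isomorphism for $d=2n+2$. Thus a generator of $H^{2n+1}(U_n)$ maps to the Thom
class, and so does not vanish on $\Sigma$. The equivariant inclusion
$\Sigma\to U_n$ is therefore an isomorphism on rational cohomology. By
naturality, $e$ pulls back over $BS^1$ to a nonzero multiple of the Euler class
$\pm u^{n+1}$ of $\C^{n+1}$. \QED

\proof{ of Theorem~\ref{thm:bg}} Since $e$ is a nonzero element of a polynomial
ring, the Gysin sequence gives $H^*(BG)=S(A,X,Y)/(e)$. For $k\le n$, the point
$J_k\in U_n$ is fixed by $\rho_k(K)$. Hence the fibration has a section over
$BK$, so that $\rho_k^*e=0$. By Lemma~\ref{le:gen}, $e$ is divisible by
$R_iR_{i+2}\cdots R_n$. This product has degree $2+4\ell$ if $i=0$ and
$4(\ell+1)$ if $i=1$, which in both cases equals $2n+2=\deg e$. So $e$ is a
nonzero rational multiple of it. \QED

\begin{remark}\label{rmk:rel}\rm
The fibration also gives a Sullivan model of $BG$, namely
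$S(A,X,Y)\otimes\Lambda(\zeta)$ with $d\zeta=e$. This model maps
quasi-isomorphically onto its cohomology, so the ring in Theorem~\ref{thm:bg}
determines the rational homotopy type of $BG$.

After a rescaling of $X$ and $Y$, our presentation is that of~\cite{AGK}. It
really differs from the one in~\cite{AM} as soon as the relation has three
factors of degree $4$. Indeed, a graded isomorphism between the two quotient
rings would lift to the polynomial rings and match up the irreducible factors
of the relations. But any three of the $R_k$ with $k>0$ are linearly
independent, while the factors $r^2X-Y$ of~\cite{AM} span only a plane.
\end{remark}

\end{document}
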